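\documentclass[aps,pre,onecolumn,amsmath,amssymb,10pt]{revtex4-1}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\s}{\sigma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Anomalous finite size corrections in the random field Ising model:\\ a bound in the whole ferromagnetic phase and an expansion to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Replica theory predicts a correction $-\Delta\sqrt{2N/\pi}$ to the average free energy of the random field Ising model in its ferromagnetic phase. We prove that the correction is at least this large at every point of that phase, both on periodic lattices and on locally tree-like regular graphs. In dimension $d\geq3$, for weak Gaussian fields and low temperature, we prove that the bound is attained and we obtain the finite size expansion to all orders. Beyond the extensive term it contains only half-integer powers of $N$.
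\end{abstract}

\maketitle

\section{Introduction}

The Random Field Ising Model (RFIM) is the basic example of a ferromagnet whose symmetry holds only on average. It has no ordered phase in dimension $d\leq2$ \cite{AW}. For $d\geq3$ it orders at weak disorder and low temperature \cite{Imbrie,BK,DZ}, and even at any temperature below the pure critical one if the disorder is weak enough \cite{DLX}. In a finite ordered sample the two states have slightly different free energies, and the system selects the lower one.

Lucibello, Morone, Parisi, Ricci-Tersenghi and Rizzo \cite{LMPRR} argued that, as a consequence, the average free energy of $N$ spins behaves as
\begin{equation}
F(N)=f_0N+f_1\sqrt N+o(\sqrt N),\qquad f_1=-\Delta\sqrt{2/\pi},
\label{pred}
\end{equation}
in the whole ferromagnetic phase. They computed $\Delta$ with replicas on fully connected and random regular graphs, and proposed on numerical grounds that Eq.~\eqref{pred} also holds in finite dimension.

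The fluctuations behind Eq.~\eqref{pred} have been studied rigorously in the fully connected model \cite{AMP,Kulske}. On lattices, Chatterjee \cite{Chatterjee} proved a central limit theorem for the free energy with plus or minus boundary conditions, centered at its finite volume mean. Locating that mean with periodic boundary conditions is a different problem, because the usual comparison with the infinite system has an error $L^{d-1}$, much larger than $\sqrt N=L^{d/2}$. Without disorder the problem is solved at low temperature by the theory of Borgs and Koteck\'y \cite{BoKo}. We are not aware of a published counterpart for the RFIM.

Here we prove two results. The first is that the right-hand side of Eq.~\eqref{pred} is an upper bound on $F(N)$ in the whole ferromagnetic phase. No small parameter and no decay of correlations is needed, and on regular graphs the coefficient is exactly the replica one. The second is that on periodic lattices, at weak disorder and low temperature, Eq.~\eqref{pred} holds and is the beginning of a complete asymptotic series with explicit coefficients.

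In Section \ref{sec:formalism} we present the general argument for the bound, which rests on an inequality of Ruozzi for graph covers \cite{Ruozzi}. We apply it to regular graphs in Section \ref{sec:rrg} and to lattices in Section \ref{sec:lattice}, where we also derive the expansion.

\section{General Formalism}
\label{sec:formalism}

We consider $N$ spins $\s_i=\pm1$ on a graph $G$, with Hamiltonian
\begin{equation}
\mathcal H=-J\sum_{(i,j)}\s_i\s_j-\sum_ih_i\s_i ,\qquad J>0,
\end{equation}
at temperature $T=1/\beta\geq0$. The fields are i.i.d., symmetric, and of unit variance. If $T=0$ we also require them to have an everywhere positive density. Ground states are then almost surely unique, and formulas containing $\beta$ are read as their finite volume limits. We work with $P(h)=T\log Z(h)$, so that $F(N)=-\E P(h)$. We write $h+H$ for the fields shifted by a constant $H$.

The graph $G$ is either the torus $(\Z/L\Z)^d$, with $L\geq3$ and connectivity $z=2d$, or a simple $z$-regular graph. The corresponding infinite graph $\mathbb G$ is $\Z^d$ or the $z$-regular tree. Let $\B_r(i)$ be the ball of radius $r$ around $i$, taken to be a cube on the lattice. We call $i$ \emph{good} if $\B_{r+1}(i)$ looks as it does in $\mathbb G$. Limits $N\to\infty$ are taken along sequences where, for each $r$, all but $o(N)$ sites are good. On the lattice $f_0$ is the limit of $F(N)/N$. On regular graphs it is the replica symmetric value, Eq.~\eqref{bethe} below.

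\emph{The coefficient $\Delta$.} Let $\Lambda(x)=T\log2\cosh\beta x$, which is $|x|$ at $T=0$. For each site,
\begin{equation}
P(h)=\Lambda(h_i+v_i)+\text{terms independent of }h_i,\qquad \langle\s_i\rangle=\Lambda'(h_i+v_i).
\end{equation}
The cavity field $v_i\in[-zJ,zJ]$ is a continuous function of the other fields. By the FKG inequality it increases with them and with the boundary spins. Let $v^\pm_{i,r}$ and $m^\pm_{i,r}$ be the cavity field and the magnetization of a good site when the spins outside $\B_r(i)$ are fixed to $\pm$. Then $v^-_{i,r}\leq v_i\leq v^+_{i,r}$. On $\mathbb G$ these quantities converge monotonically, as $r\to\infty$, to limits $v_i^\pm$ and $m_i^\pm$. The ferromagnetic phase is the region where $m\equiv\E m_0^+>0$.

Let $\E_i$ be the average over $h_i$ alone, and put $\nabla_i=1-\E_i$. The response to $h_i$ of half the free energy difference between the two states is
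\begin{equation}
\gamma_i=\tfrac12\nabla_i\big[\Lambda(h_i+v_i^+)-\Lambda(h_i+v_i^-)\big].
\end{equation}
Give the sites independent uniform labels $U_j\in[0,1]$. Let $\F_i$ be generated by all the labels and by the fields $h_j$ with $U_j\leq U_i$. We define
\begin{equation}
\Delta^2=\E\big[\E(\gamma_0|\F_0)^2\big]=\sum_{S\ni0}\frac{\|(\gamma_0)_S\|_2^2}{|S|}.
\label{Delta}
\end{equation}
Here $X=\sum_S(X)_S$ is the orthogonal (Hoeffding) decomposition over finite sets of sites. The second equality holds because $0$ has the largest label in $S$ with probability $1/|S|$. Replacing $v^\pm_i$ by $v^\pm_{i,r}$ defines $\gamma_{i,r}$ and $\Delta_r$, and $\Delta_r\to\Delta$.

\medskip\noindent\textbf{Theorem 1.} \emph{For all $J>0$ and $T\geq0$, on tori and on regular graphs,}
\begin{equation}
F(N)\leq f_0N-\Delta\sqrt{\frac2\pi}\,\sqrt N+o(\sqrt N),
\label{thm1}
\end{equation}
\emph{and $\Delta>0$ if and only if $m>0$. For Gaussian fields one has $m\leq\Delta\leq\sqrt m$, and on every single graph, whatever its size,}
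\begin{equation}
F(N)\leq f_0N-\sqrt{\frac\pi8}\;m^2\sqrt N .
\label{finite}
\end{equation}

The rest of this Section proves the theorem, up to one inequality that we check for each model afterwards.

\emph{Graph covers.} A $k$-cover $\tilde G$ of $G$ is a graph with a $k$-to-one map onto $G$ that is bijective on the neighborhood of each site. We claim that, with i.i.d. fields on both graphs,
\begin{equation}
\E P_{\tilde G}(h+H)\leq k\,\E P_G(h+H).
\label{cover}
\end{equation}
Theorem 4.1 of Ref.~\cite{Ruozzi} gives $Z_{\tilde G}\leq Z_G^k$ for ferromagnets with arbitrary fields, provided the $k$ copies of each site carry the \emph{same} field. So it suffices to show that making these $k$ fields equal increases $\E P_{\tilde G}$. This is the rearrangement inequality of Lorentz \cite{Lorentz}, and the argument is short.

Fix all other fields and regard $P_{\tilde G}$ as a function $g$ of these $k$. Its mixed derivatives are nonnegative by FKG, so $g(x)+g(y)\leq g(x\wedge y)+g(x\vee y)$. Use this repeatedly to sort, coordinate by coordinate, the $k$ cyclic shifts of $(h_1,\dots,h_k)$. The sorted vectors are the constant vectors $(h_a,\dots,h_a)$. Hence $\E g(h_1,\dots,h_k)\leq\E g(h_1,\dots,h_1)$. Treating the sites of $G$ one at a time proves Eq.~\eqref{cover}.

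In the next two Sections we deduce from Eq.~\eqref{cover} that, for every $G$ and $H$,
\begin{equation}
\E P(h+H)\geq N\big(-f_0+m|H|\big).
\label{cusp}
\end{equation}
Since there is no error term, this can be used at $H\sim N^{-1/2}$.

\emph{Local approximation.} We use the martingale decomposition of Ref.~\cite{AW} with local approximations of the derivatives, as in Ref.~\cite{Chatterjee}. Put $Y_r=\sum_i\E(\gamma_{i,r}|\F_i)$, with $\gamma_{i,r}=0$ at sites that are not good. Any square integrable function $X$ of the fields satisfies $X-\E X=\sum_i\E(\nabla_iX|\F_i)$. Given the labels, both sums consist of martingale differences. Therefore
\begin{equation}
\|X-\E X-Y_r\|_2^2\leq\sum_i\|\nabla_iX-\gamma_{i,r}\|_2^2,\qquad \E Y_r^2=N\Delta_r^2+o(N).
\label{approx}
\end{equation}
We also need the following bound (Ref.~\cite{FMN}, Chap.~9). Suppose that $N$ variables are bounded by $M$ and have a dependency graph with degrees smaller than $\mathcal D$. This means that two families with no edge between them are independent. Then the cumulants of their sum obey
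\begin{equation}
|\kappa_j(\text{sum})|\leq N(2\mathcal D)^{j-1}j^{j-2}M^j .
\label{fmn}
\end{equation}
The terms of $Y_r$ are bounded and local. So $Y_r/\sqrt N$ is asymptotically Gaussian, and $\E|Y_r|/\sqrt N\to\Delta_r\sqrt{2/\pi}$.

\emph{Proof of Eq.~\eqref{thm1}.} Let $\delta_N=(\E P+f_0N)/\sqrt N$, which is nonnegative by Eq.~\eqref{cusp}. We must show $\liminf\delta_N\geq\Delta\sqrt{2/\pi}$. Passing to a subsequence we may assume $\delta_N\leq\bar\delta<\infty$, since otherwise there is nothing to prove.

Fix a large $K$ and set $H=K/\sqrt N$. Choose $r\geq K$ with $\E m^+_{0,r}\leq m+K^{-2}$, and put $m^\pm_{i,r}=\pm1$ at sites that are not good. Convexity of $P$ and FKG give
\begin{equation}
P(h)\geq P(h\pm H)\mp H\sum_i\langle\s_i\rangle_{h\pm H}\geq\Phi_\pm\equiv P(h\pm H)\mp H\sum_im^\pm_{i,r}(h\pm H).
\label{tangent}
\end{equation}
The function $\tau(v)=\E\Lambda'(h_0+v)$ is continuous and strictly increasing under our assumptions. In particular $\E m^+_{0,r}(h+H)\to\E m^+_{0,r}(h)$ as $N\to\infty$. Then Eq.~\eqref{cusp} and symmetry give
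\begin{equation}
\E\Phi_+=\E\Phi_-\geq-f_0N-\sqrt N\,\big(1/K+o(1)\big).
\end{equation}
The last sum in Eq.~\eqref{tangent} has variance $O(N)$. So $(\Phi_+-\Phi_-)/2$ differs by $O(1)$ in $L^2$ from the centered variable $X=[P(h+H)-P(h-H)]/2$. From $P\geq\max(\Phi_+,\Phi_-)$ we obtain
\begin{equation}
\delta_N\geq\E|X|/\sqrt N-1/K-o(1).
\label{deltaX}
\end{equation}

It remains to show that the field $H$ is strong enough to select the plus state. Averaging the first inequality in Eq.~\eqref{tangent} and using Eq.~\eqref{cusp}, we find $N^{-1}\sum_i\E\langle\s_i\rangle_{h+H}\geq m-\bar\delta/K$. Hence
\begin{equation}
\frac1N\sum_{i\ \rm good}\E\Big[\tau\big(H+v^+_{i,r}(h+H)\big)-\tau\big(H+v_i(h+H)\big)\Big]\leq\frac{\bar\delta}K+\frac1{K^2}+o(1).
\end{equation}
Each bracket is nonnegative, the cavity fields are bounded, and $\tau$ is strictly increasing. It follows that the mean square of $v_i(h+H)-v^+_{i,r}(h)$, averaged over good sites, tends to zero when first $N\to\infty$ and then $K\to\infty$. By symmetry the same holds for $v_i(h-H)-v^-_{i,r}(h)$.

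Since $\Lambda$ is 1-Lipschitz, $N^{-1}\sum_i\|\nabla_iX-\gamma_{i,r}\|_2^2$ vanishes in the same limit. By Eq.~\eqref{approx} we may replace $X$ by $Y_r$ in Eq.~\eqref{deltaX}. Letting $K\to\infty$ proves Eq.~\eqref{thm1}.

\emph{The size of $\Delta$.} If $m=0$ then $v_0^+=v_0^-$ almost surely, and $\Delta=0$. Let $m>0$. The component $(\gamma_0)_{\{0\}}$, as a function of $h_0=x$, has derivative $\frac12\E[\Lambda'(x+v_0^+)-\Lambda'(x+v_0^-)]$. This is positive everywhere if $T>0$, and on an interval if $T=0$. So the component is not zero and $\Delta>0$. For Gaussian fields, integration by parts and the Poincar\'e inequality give
\begin{equation}
m^2=(\E h_0\gamma_0)^2\leq\Delta^2\leq\E\gamma_0^2\leq\tfrac14\E(m_0^+-m_0^-)^2\leq m .
\end{equation}

To prove Eq.~\eqref{finite}, let $g(s)=[\E P(h+s/\sqrt N)+f_0N]/\sqrt N$. For Gaussian fields $\xi=\sum_ih_i/\sqrt N$ is independent of $h-\xi/\sqrt N$. Thus $g(s)=\E\tilde g(s+\xi)$ for an even function $\tilde g$ with $|\tilde g'|\leq1$. This gives $g'(0)=0$ and $g''\leq\E|\xi|=\sqrt{2/\pi}$. By Eq.~\eqref{cusp}, $ms\leq g(s)\leq g(0)+s^2/\sqrt{2\pi}$. The choice $s=m\sqrt{\pi/2}$ yields Eq.~\eqref{finite}.

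\section{Random regular graphs}
\label{sec:rrg}

Let $s(x)$ be the entropy of a spin of mean $x$. Let $W(x,y)$ be the maximum of $J\langle\s\s'\rangle+T\times(\text{entropy})$ over the laws of two spins with means $x$ and $y$. It is a continuous function. The Bethe free energy of the plus state on the tree is given by
\begin{equation}
-f_0=\E\big[h_0m_0^+-(z-1)Ts(m_0^+)\big]+\frac z2\,\E W(m_0^+,m_1^+),
\label{bethe}
\end{equation}
where $0$ and $1$ are neighbors. Indeed the pair marginal of that state is proportional to $e^{\beta(J\s\s'+y\s+y'\s')}$ for some $y,y'$, so it attains the maximum in $W$. This is the replica symmetric value used in Ref.~\cite{LMPRR}.

By Corollary 4.2 of Ref.~\cite{Ruozzi}, the Bethe functional of a ferromagnet is a lower bound on $P$. That is, on any $z$-regular graph and for any $x_i\in[-1,1]$,
\begin{equation}
P(h+H)\geq\sum_i\big[(h_i+H)x_i-(z-1)Ts(x_i)\big]+\sum_{(i,j)}W(x_i,x_j).
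\end{equation}
Every finite graph has finite covers of arbitrarily large girth. On such a cover we choose $x_i=m^+_{i,r}(h)$, average over the fields, and apply Eq.~\eqref{cover}. Letting $r\to\infty$ gives Eq.~\eqref{cusp} for $H\geq0$, and symmetry gives it for $H<0$.

This proves Theorem 1 for regular graphs. Random regular graphs are locally tree-like with high probability, and $\delta_N\geq0$ for every graph. So by Fatou's lemma the bound survives the average over the graph.

We now check that Eq.~\eqref{Delta} agrees with the replica result. Let $u^\pm_{j\to i}$ be the cavity messages of the two states on the tree, so that $v_i^\pm=\sum_ju^\pm_{j\to i}$. Put $h^\pm_{i\to j}=h_i+v_i^\pm-u^\pm_{j\to i}$. The site and edge terms are
\begin{align}
B_i^\pm&=\Lambda(h_i+v_i^\pm)-\sum_{k\in\partial i}\Lambda(u^\pm_{k\to i}),\\
A^\pm_{ij}&=T\log\sum_{\s,\s'}e^{\beta(J\s\s'+h^\pm_{i\to j}\s+h^\pm_{j\to i}\s')}-\sum_{k\in\partial i\setminus j}\Lambda(u^\pm_{k\to i})-\sum_{k\in\partial j\setminus i}\Lambda(u^\pm_{k\to j}).
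\end{align}
In terms of the bounded centered variables $a_{ij}=(A_{ij}^+-A_{ij}^-)/2$ and $b_i=(B_i^+-B_i^-)/2$, the formula of Ref.~\cite{LMPRR} reads
\begin{equation}
\Delta^2_{RRG}=\frac z2\,\E a_{01}^2-(z-1)\,\E b_0^2 .
\label{rrg}
\end{equation}

Summing over $\s'$ shows that $a_{ij}-b_i$ depends only on the fields on the side of $j$. Hence $(a_{ij})_S=(b_i)_S$ whenever $S$ meets the side of $i$. Let $\bar S$ be the smallest subtree containing $S$. It follows that $(b_i)_S$ is the same function $D_S$ for all $i\in\bar S$. Since $\nabla_ib_i=\gamma_i$, we also have $D_S=(\gamma_i)_S$ for $i\in S$.

Write the first term of Eq.~\eqref{rrg} as $\sum_{j\in\partial0}\frac12\E a_{0j}^2$. By symmetry, the sets lying on the side of $0$ and those lying on the side of $j$ contribute equally. So $\frac12\E a_{0j}^2$ is the sum of $\|(b_0)_S\|_2^2$ with weight $1$ if $S$ lies on the side of $0$, weight $1/2$ if it meets both sides, and weight $0$ otherwise.

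If $0\notin\bar S$, the total weight of $S$ in Eq.~\eqref{rrg} is $(z-1)-(z-1)=0$. If $0$ has degree $k$ in $\bar S$, it is $(z-k)+k/2-(z-1)$. Therefore
\begin{equation}
\Delta_{RRG}^2=\sum_{S:\,0\in\bar S}\Big(1-\tfrac12\deg_{\bar S}0\Big)\|D_S\|_2^2 ,
\end{equation}
and the series converges absolutely. The weights $1-\frac12\deg_{\bar S}i$ sum to one over the tree $\bar S$. So do the weights $\mathbf 1_{i\in S}/|S|$ of Eq.~\eqref{Delta}. By the homogeneity of the regular tree (the mass transport principle), either family can be replaced by the uniform weight $1/|\bar S|$. Hence $\Delta_{RRG}=\Delta$.

\section{Finite dimensional lattices}
\label{sec:lattice}

The torus of side $kL$ covers the torus of side $L$. Letting $k\to\infty$ in Eq.~\eqref{cover} gives $\E P(h+H)\geq Np(H)$, where $p(H)$ is the thermodynamic limit of the left-hand side per site. This limit can also be computed in cubes with plus boundary conditions. There, for $H\geq0$, convexity and FKG give $P(h+H)\geq P(h)+H\sum_im_i^+$. So $p(H)\geq-f_0+m|H|$. This proves Eq.~\eqref{cusp} and completes the proof of Theorem 1.

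At weak disorder and low temperature we can determine $F(N)$ much more precisely.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $d\geq3$ and let the fields be Gaussian. There is $J_0(d)$ such that, if $T\geq0$ and $J\geq J_0\max(1,T)$, then on the torus, for every $n$,}
\begin{equation}
F(N)=f_0N+\sum_{k=0}^nf_{2k+1}\,N^{1/2-k}+O(N^{-n-1/2}).
\label{thm2}
\end{equation}
\emph{The first coefficients are}
\begin{equation}
f_1=-\Delta\sqrt{\frac2\pi}<0,\qquad f_3=\sqrt{\frac2\pi}\;\frac{\kappa_4-\pi^2T^2\Delta^2}{24\,\Delta^3},
\label{f3}
\end{equation}
\emph{with $\kappa_4$ defined in Eq.~\eqref{kappa}. The others are given by Eq.~\eqref{coeff}.}

\medskip
We take $J_0$ large enough that $m>0$ (Ref.~\cite{DZ}, Theorem 1.1). Below, $R$ is an integer with $L^{1/21}\leq R\leq L/10$. A quantity is \emph{negligible} if it is $O(R^{-k})$ for every $k$. The letters $c,C$ denote positive constants, which in the first step depend only on $d$.

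\emph{Absence of large contours.} This step adapts to the torus the Peierls argument of Ding and Zhuang \cite{DZ} and the coarse graining of Ref.~\cite{FFS}. Call two edges adjacent if they lie in a common unit cube. A contour is a connected component of the set of unsatisfied edges. It is \emph{large} if it has at least $R$ edges.

Let $\mu$ be the Gibbs measure of the torus, or that of the cube $\B_{3R}(0)$ with all other spins of the torus fixed to $+$. We claim that, outside an event of negligible probability,
\begin{equation}
\mu(\text{there is a large contour})\leq e^{-R}.
\label{peierls}
\end{equation}

A small contour contains an even number of edges of each plaquette and does not wind. It is therefore the edge boundary of a set of diameter less than $R$, its interior. Flipping these interiors erases the small contours. So the union of the large ones is the edge boundary $\partial A$ of a set $A$. We can take $|A|\leq N/2$, and $A\subset\B_{3R}(0)$ in the case of the cube.

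Let $h^A$ be obtained by reversing the fields in $A$, and put $X_A=P(h)-P(h^A)$. Reversing both spins and fields in $A$ shows that
\begin{equation}
\mu(\text{the large contours form }\partial A)\leq e^{-\beta(2J|\partial A|+X_A)}.
\label{flip}
\end{equation}
Given the fields outside $A\triangle A'$, the difference $X_A-X_{A'}$ is an odd function of the remaining ones, with derivatives bounded by $2$. Gaussian concentration gives
\begin{equation}
\mathbb P(|X_A-X_{A'}|>t)\leq2e^{-t^2/(8|A\triangle A'|)}.
\label{subg}
\end{equation}

Fix $n=|\partial A|\geq R$. For each dyadic $\ell\leq L$, partition the torus into rectangular blocks with sides in $[\ell,2\ell)$. Let $A_\ell$ be the union of the blocks where $A$ has a strict majority. Call a pair of neighboring blocks \emph{marked} if exactly one of them is in $A_\ell$.

In a rectangle with sides of order $\ell$, the volume of the minority is at most $C\ell$ times the number of edges of $\partial A$ inside. Applied to single blocks, this gives $|A\triangle A_\ell|\leq C\ell n$. Applied to pairs, it shows that each marked pair contains at least $c\ell^{d-1}$ edges of $\partial A$. So there are at most $Cn\ell^{1-d}$ marked pairs. They determine $A_\ell$ up to complementation, and $A_\ell$ is empty once $\ell^{d-1}>Cn$ or $\ell>L/2$.

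For large $L$, the number of possible sets $A_\ell$ is at most
\begin{equation}
\exp\big(Cn\ell^{3/2-d}\big).
\label{entropy}
\end{equation}
If $\ell>(\log L)^2$, this follows by choosing each marked pair in at most $CN$ ways.

If $\ell\leq(\log L)^2$, put $\lambda=\ell^{d-1}$, so that $\lambda\log N\leq R$. Traverse each contour by a walk of at most twice its size, and record every $\lambda$-th position. There are at most $n/R$ contours, so the number of possible records is at most $\exp[C(n/R)\log N+C(n/\lambda)\log2\lambda]$. The marked pairs lie within distance $C\lambda$ of the recorded points. We thus choose at most $Cn/\lambda$ pairs among $Cn\lambda^{d-1}$, which can be done in at most $\exp[C(n/\lambda)\log2\lambda]$ ways. This proves Eq.~\eqref{entropy}.

Now apply Eq.~\eqref{subg} to the pairs $(A_\ell,A_{2\ell})$ with $t=C'n\ell^{-1/4}$ and $C'$ large. Since $d\geq3$, Eq.~\eqref{entropy} shows that the probability that any of them exceeds this threshold is at most $2e^{-n\ell^{-3/2}}$. Only scales $\ell\leq C\sqrt n$ matter, so this is at most $2e^{-cn^{1/4}}$. The sum over $n\geq R$ and over $\ell$ is negligible.

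Outside this event, summing over the scales gives $|X_A|\leq C|\partial A|$ for all the sets $A$. By Eq.~\eqref{entropy} with $\ell=1$, there are at most $e^{Cn}$ of them with $|\partial A|=n$. Then Eq.~\eqref{flip} implies Eq.~\eqref{peierls} for $J_0$ large.

\emph{The free energies of the two states.} A \emph{cluster} is a component of equal spins, where sites are linked if they lie in a common unit cube. Let $\Omega_+$ be the set of configurations whose minus clusters all have diameter less than $R$ in the maximum norm, and let $\Omega_-=-\Omega_+$. These sets are disjoint, because a planar square of side $R$ is always crossed by a cluster.

A configuration without large contours lies in $\Omega_+\cup\Omega_-$. To see this, note that at most one contour has edges in a given unit cube. So each cluster is entirely inside or entirely outside each interior. Erasing all contours leaves a constant configuration, and every cluster of the opposite sign is contained in an interior.

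Let $P_\pm$ be $T$ times the logarithm of the partition function restricted to $\Omega_\pm$. Then $P_-(h)=P_+(-h)$. Put $D=(P_+-P_-)/2$. The difference
\[
P-\tfrac12(P_++P_-)-\Lambda(D)=-T\log\mu(\Omega_+\cup\Omega_-)
\]
is negligible when Eq.~\eqref{peierls} holds, and is always at most $C(N+\sum_i|h_i|)$. Hence
\begin{equation}
\E P=\E P_++\E\Lambda(D)+\text{negligible}.
\label{twostate}
\end{equation}

Next we show that $P_+$ is a sum of almost local terms. Let $\eta(h)$ be the probability of the complement of $\Omega_+$ in the cube $\B_{3R}(0)$ with plus boundary conditions. It decreases with $h$, and $\E\eta$ is negligible by Eq.~\eqref{peierls}. We claim that
\begin{equation}
0\leq m^+_{0,R}-m^+_{0,3R}\leq2\eta,\qquad\Big|\frac{\partial P_+}{\partial h_0}-m^+_{0,R}\Big|\leq4\eta .
\label{local}
\end{equation}

For the first bound, work in that cube. Reveal the spins outside $\B_R(0)$, the minus clusters that meet this region, and all sites linked to these clusters. The unrevealed set $V\subset\B_R(0)$ has a plus boundary, and it contains $0$ on $\Omega_+$. When it contains $0$, the conditional mean of $\s_0$ is at least $m^+_{0,R}$ by FKG.

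For the second bound, work on the torus conditioned on $\Omega_+$, and explore in the same way from outside $\B_{3R}(0)$. Now $\B_R(0)\subset V\subset\B_{3R}(0)$, and the law in $V$ is the plus measure conditioned on $\Omega_+$. By FKG this condition fails with probability at most $\eta$, and without it the mean of $\s_0$ lies in $[m^+_{0,3R},m^+_{0,R}]$. This proves Eq.~\eqref{local}.

As $H\to\infty$ the all-plus configuration dominates $P_+(h+H)$. Integrating back to $H=0$, and writing $\theta_i$ for translations, we get
\begin{equation}
\Big|P_+(h)-\sum_i\psi_R(\theta_ih)\Big|\leq4\sum_i\bar\eta(\theta_ih),\qquad
\psi_R(h)=h_0+dJ+\int_0^\infty\!\big[1-m^+_{0,R}(h+H)\big]\dd H,
\label{additive}
\end{equation}
where $\bar\eta=\int_0^\infty\eta(h+H)\,\dd H$. Likewise $|\psi_{R+1}-\psi_R|\leq2\bar\eta$.

Let $M=2dJ+\max_{\B_{3R}}|h_i|$. For $H>M$, the probability of having any minus spin in the cube is at most $|\B_{3R}|e^{-2\beta(H-M)}$. Combining this with $\eta(h+H)\leq\eta(h)$ gives $\bar\eta\leq M\eta+T\sqrt{|\B_{3R}|\eta}$. So all moments of $\bar\eta$ are negligible, and $\psi_R$ converges in every $L^q$, with negligible error, to a limit $\psi$.

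From now on $R=\lfloor L^{1/20}\rfloor$. Define
\begin{equation}
\chi_R(h)=\tfrac12\big[\psi_R(h)-\psi_R(-h)\big]\mathbf 1_{|h_0|\leq R},\qquad\tilde D=\sum_i\chi_R(\theta_ih).
\end{equation}
The function $\chi_R$ is odd and depends only on the fields in $\B_R(0)$. Since $|\psi_R|\leq C(1+|h_0|)$, it is bounded by $CR$. Moreover $\|D-\tilde D\|_2$ is negligible and $\E|\tilde D|=o(N)$. Dividing Eq.~\eqref{twostate} by $N$ then identifies $\E\psi=-f_0$. We conclude that
\begin{equation}
F(N)=f_0N-\E\Lambda(\tilde D)+\text{negligible}.
\label{reduced}
\end{equation}

\emph{The law of the difference.} A joint cumulant of the terms of $\tilde D$ vanishes unless their cubes form a connected family. For a fixed order $j$ and large $L$, such a family does not feel the periodicity. So $\kappa_j(\tilde D)=N\kappa_j^{(R)}$, where
\begin{equation}
\kappa_j^{(R)}=\sum_{i_2,\dots,i_j\in\Z^d}\kappa\big(\chi_R,\chi_R\circ\theta_{i_2},\dots,\chi_R\circ\theta_{i_j}\big),\qquad\kappa_j\equiv\lim_{R\to\infty}\kappa_j^{(R)}.
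\label{kappa}
\end{equation}
The sum has $O(R^{d(j-1)})$ nonzero terms, and $\chi_{R+1}-\chi_R$ is negligible in every $L^q$. By multilinearity and H\"older's inequality the limit exists and is reached with negligible error. Odd cumulants vanish by symmetry.

By Eq.~\eqref{local} and the Gaussian Poincar\'e inequality in the variable $h_i$, the norm $\|\nabla_iD-\gamma_{i,R}\|_2$ is negligible. Eq.~\eqref{approx} then gives $\kappa_2=\Delta^2$. Finally, Eq.~\eqref{fmn} gives, for all $j$,
\begin{equation}
|\kappa_j(\tilde D)|/j!\leq N(CR^{d+1})^j\leq N(CN^{1/15})^j .
\label{allj}
\end{equation}

Let $\phi(t)=\E e^{it\tilde D}$. To control it away from $t=0$ we use a conditional Cram\'er condition, in the manner of Ref.~\cite{GH}. Take a set $I$ of at least $cN/R^d$ sites at mutual distance larger than $4R$. Given the other fields, $\tilde D$ is a sum of independent contributions from the sites of $I$. The moduli of their conditional characteristic functions depend on disjoint cubes. Hence
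\begin{equation}
|\phi(t)|\leq\rho(t)^{|I|},\qquad\rho(t)=\E\big|\E_0e^{it\tilde D}\big|\leq\E\big|\E_0e^{it\gamma_{0,R}}\big|+|t|\,\|\nabla_0\tilde D-\gamma_{0,R}\|_2 .
\end{equation}
The last norm is negligible.

Since $m>0$, with probability at least $c$ we have $v^+_{0,R}-v^-_{0,R}\geq v_0^+-v_0^-\geq c$. On this event the derivative of $\gamma_{0,R}$ with respect to $h_0$ is between a positive constant and $1$ on a subinterval of $[-2dJ,2dJ]$ of length $c/2$. The conditional law of $\gamma_{0,R}$ then contains a uniform component of fixed mass and width. So $\E|\E_0e^{it\gamma_{0,R}}|\leq1-c\min(t^2,1)$. As $R^d\leq N^{1/20}$, we obtain for every fixed $k$ and large $N$
\begin{equation}
|\phi(t)|\leq e^{-cN^{1/20}}\qquad\text{for }N^{-9/20}\leq t\leq N^k .
\label{cramer}
\end{equation}

\emph{The expansion.} Let $\zeta$ be an independent variable with density $\Lambda''/2$, or $\zeta=0$ if $T=0$. Its characteristic function is $w(t)=(\pi Tt/2)/\sinh(\pi Tt/2)$. We have $\Lambda(x)=\E|x+\zeta|$, since the two sides have the same second derivative and the same asymptotes. Using $|x|=\frac2\pi\int_0^\infty(1-\cos tx)\,t^{-2}\dd t$,
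\begin{equation}
\E\Lambda(\tilde D)=\frac2\pi\sqrt N\int_0^\infty\frac{1-\phi(s/\sqrt N)\,w(s/\sqrt N)}{s^2}\,\dd s .
\label{fourier}
\end{equation}
Define polynomials $Q_k(s)$ by the formal series in $\epsilon$
\begin{equation}
\sum_{k\geq0}\epsilon^kQ_k(s)=w(s\sqrt\epsilon)\,\exp\sum_{j\geq2}(-1)^j\frac{\kappa_{2j}\,s^{2j}}{(2j)!}\,\epsilon^{j-1}.
\end{equation}
Then $Q_0=1$, and $Q_k$ is divisible by $s^2$ for $k\geq1$.

For $s\leq N^{1/20}$, Eq.~\eqref{allj} shows that the cumulant series of $\log\phi(s/\sqrt N)$ is dominated by a geometric series of ratio $N^{-1/3}$. Beyond a fixed order, depending on $n$, its tail is $O(s^2N^{-n-1})$. In the remaining terms we use Eq.~\eqref{kappa}. Exponentiating, we find in this range
\begin{equation}
\phi\Big(\frac s{\sqrt N}\Big)w\Big(\frac s{\sqrt N}\Big)=e^{-\Delta^2s^2/2}\Big[\sum_{k=0}^nN^{-k}Q_k(s)+O\big(N^{-n-1}s^2(1+s)^{C_n}\big)\Big].
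\end{equation}
For $s>N^{1/20}$ the contribution of $\phi w$ to Eq.~\eqref{fourier} is negligible. This follows from Eq.~\eqref{cramer} up to $t=N^k$, and from $|\phi w|\leq1$ beyond, since $k$ is arbitrary. The Gaussian terms are also negligible there.

Inserting this in Eqs.~\eqref{fourier} and \eqref{reduced} gives Eq.~\eqref{thm2}, with $f_1=-\Delta\sqrt{2/\pi}$ and
\begin{equation}
f_{2k+1}=\frac2\pi\int_0^\infty e^{-\Delta^2s^2/2}\,\frac{Q_k(s)}{s^2}\,\dd s,\qquad k\geq1 .
\label{coeff}
\end{equation}
Since $Q_1=(\kappa_4s^4-\pi^2T^2s^2)/24$, we obtain Eq.~\eqref{f3}. This completes the proof of Theorem 2.

\section{Conclusions}

We have shown that long range order alone forces an anomalous finite size correction in the RFIM. Wherever $m>0$, the average free energy on a periodic lattice lies below $f_0N$ by at least $\Delta\sqrt{2N/\pi}$, to leading order. The same holds on every locally tree-like sequence of regular graphs, with the values of $f_0$ and $\Delta$ obtained in Ref.~\cite{LMPRR}. For Gaussian fields $\Delta\geq m$, so the estimate $|f_1|\approx\sqrt{2/\pi}\,m$ observed in that work is a rigorous lower bound on $|f_1|$.

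In $d\geq3$, at weak disorder and low temperature, the bound is sharp and the expansion is known to all orders. It has no surface term and no constant term. The constant $-T\log2$ of the pure ferromagnet \cite{BoKo} is replaced by the thermal part of $f_3N^{-1/2}$. This part comes from the fraction $O(N^{-1/2})$ of samples in which the two states are within $T$ of each other.

We have not proved the reverse of inequality \eqref{thm1} outside the regime of Theorem 2. On regular graphs we have also not proved that the replica symmetric value $f_0$ is the true limit of $F(N)/N$. Equality in the whole ferromagnetic phase would require excluding further coexisting states, which at a first order transition could lower $F(N)$ by another term of order $\sqrt N$.

\end{document}
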